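\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf An elementary proof of duality\\ in the 2D divide and colour model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colour the clusters of subcritical Bernoulli bond percolation on $\Z^2$
independently, black with probability $r$ and white otherwise. B\'alint, Camia
and Meester proved that the critical values of $r$ for black percolation on the
square lattice and on its matching graph add up to $1$. We give a short proof of
their theorem. It quotes no RSW theorem, no sharp threshold inequality and no
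result on the uniqueness of infinite clusters. Both the crossing estimates and
the sharp threshold come from a single resampling lemma.
\end{abstract}

\section{Introduction}

\subsection{Definition of the model and main result}

The \emph{divide and colour (DaC) model} of H\"aggstr\"om \cite{DaC} is a
dependent site percolation model built in two stages. First let $\eta$ be
Bernoulli bond percolation with parameter $p$ on the square lattice $\Z^2$. Its
open clusters are called \emph{$p$-clusters}. Then give each $p$-cluster its own
independent colour, black with probability $r$ and white with probability $1-r$.
We write $\xi$ for the resulting colouring of the vertices and $\PP_{p,r}$ for
the law of $(\eta,\xi)$.

The \emph{matching graph} is the square lattice together with both diagonals of
every face. Its paths, circuits and clusters carry the prefix $*$. Let
$\Theta(p,r)$ and $\Theta^*(p,r)$ be the probabilities that the origin lies in an
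infinite black cluster and in an infinite black $*$-cluster, respectively, and put
\[
r_c(p)=\sup\{r:\Theta(p,r)=0\},\qquad r_c^*(p)=\sup\{r:\Theta^*(p,r)=0\}.
\]
Exchanging the colours shows that $\Theta^*(p,1-r)$ is the $\PP_{p,r}$-probability
that the origin lies in an infinite white $*$-cluster. We prove the main result
of B\'alint, Camia and Meester \cite[Theorem 1.1]{BCM}.

\begin{Theorem}[Duality]\label{duality}
If $0\le p<1/2$, then $r_c(p)+r_c^*(p)=1$.
\end{Theorem}

Apart from Russo's formula and standard planar topology, we use two known facts:
subcritical $p$-clusters have exponential tails, and the colouring is positively
associated. We do not revisit the other results of \cite{BCM}, such as those on
the behaviour at $r_c(p)$ or on the triangular lattice.

\subsection{Earlier work}

In \cite{BCM}, the inequality $r_c+r_c^*\ge1$ is deduced from the theorem of
Gandolfi, Keane and Russo \cite{GKR}. The opposite inequality rests on the RSW
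theorem of van den Berg, Brouwer and V\'agv\"olgyi \cite{BBV}, which refines that
of Bollob\'as and Riordan \cite{Voronoi}. It is obtained by adapting Kesten's
argument \cite{Kesten}, with a lowest crossing, a leftmost crossing above it, a
stochastic domination lemma and two algorithmic couplings. The later papers
\cite{BBT,KSL} refer to \cite{BCM} for the phase transition, and we know of no
other published proof of Theorem~\ref{duality}. (The model is also studied in the
thesis \cite{Tassion}, which we have not been able to consult.)

Today one would be tempted to combine the general RSW theorem of
K\"ohler-Schindler and Tassion \cite{KST} with the decision tree method of
\cite{DRT}. This would rely on two substantial theorems, and one would still have
to compare the influences of edges with those of colours. The proof below needs
none of this.

Several of our ingredients are borrowed. The overall plan, in which crossings in
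the easy direction give crossings in the hard direction at a larger parameter and
then a sharp threshold, is that of Duminil-Copin and Manolescu \cite{DM} for the
random-cluster model. Using a path and its mirror image as an obstacle goes back
to Russo \cite{Russo78} and to Seymour and Welsh \cite{SW}; see also \cite{BR}.
Interlacing arches are chained as in \cite[Lemma 1]{KST}, and pivotals are found
in nested annuli as in \cite{Kesten}. Looking for them on the boundary of an
explored cluster is in the spirit of \cite{DT}. The idea of adding whole
$p$-clusters to an explored set, and comparing the rest with an unconditioned
configuration, is from \cite{BCM}. What we believe to be new is the simple form of
this comparison in Lemma~\ref{contact}, its use for crossing estimates, and the
summation in Section~\ref{threshold-proof} that replaces extremal crossings.

\subsection{Strategy of the proof of Theorem~\ref{duality}}

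Suppose that $r_c\neq1-r_c^*$. By a finite size criterion, for $r$ between these
two numbers both colours cross large annuli with probability bounded away from
$0$. We show that this is impossible.

Explore the black cluster of a set $X$, together with all the $p$-clusters that
touch it. Now take an \emph{independent} configuration, and suppose that it has a
black path from a set $Y$ to the explored region. We can build the unexplored part
of the first configuration from the second one. The path survives until it first
enters a $p$-cluster that meets the explored region. With probability at least
$r$, one change of colour then connects $X$ to $Y$.

This observation is used twice. First, by reflection, two independent black paths
meet with probability bounded away from $0$. A small increase of $r$ joins them,
and this yields circuits in annuli. Second, circuits on many scales make the
independent configuration touch the explored region in many places, on average.
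Russo's formula then forces annulus crossings of one colour to have probability
close to $1$, which leaves no room for circuits of the other colour.

\subsection{Outline of the paper}

Section~\ref{prelim} contains the notation, the quoted results, the finite size
criterion and the resampling lemma. Theorem~\ref{duality} is proved in
Section~\ref{mainproof}.

\section{Preliminaries}\label{prelim}

\subsection{Basic definitions and notation}

We fix $p<1/2$ and drop it from the notation. Distances and diameters are taken
in the supremum norm. Let $\Lambda_n=[-n,n]^2\cap\Z^2$ and
$\partial\Lambda_n=\Lambda_n\setminus\Lambda_{n-1}$. The $p$-cluster of $v$ is
denoted by $C_v$. A set is \emph{$\ell$-good} if every $p$-cluster that meets it
has diameter less than $\ell$.

We couple all values of $r$ by attaching independent uniform $[0,1]$ labels to the
vertices. A $p$-cluster is black when the label of its lexicographically first
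vertex is at most $r$. An event is \emph{increasing} if it depends only on $\xi$
and is preserved when white vertices turn black. The probability of such an event
is non-decreasing in $r$. The law of $\xi$ has all the symmetries of $\Z^2$.

Unless stated otherwise, paths, circuits and black clusters are taken in one fixed
graph, which may be either the square lattice or the matching graph. The word
\emph{dual} refers to the other one. Paths may repeat vertices and are drawn as
polygonal curves. If two paths meet as curves, then a vertex of one is equal or
adjacent to a vertex of the other. A path is \emph{almost black} if all its
vertices, except possibly the last, are black. We define
\begin{align*}
A_n&=\{\text{a black path joins $\Lambda_n$ to $\partial\Lambda_{2n}$}\},\\
O_n&=\{\text{a black circuit in $\Lambda_{2n}\setminus\Lambda_n$ surrounds $\Lambda_n$}\}.
\end{align*}
We need two standard facts about matching pairs of graphs \cite{KestenBook}. On
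$A_n$, no white dual circuit in $\Lambda_{2n}\setminus\Lambda_n$ surrounds
$\Lambda_n$. If all white dual clusters are finite, then every box is surrounded
by a black circuit.

\subsection{Preliminary results}

The first quoted result is due to Kesten, and the second to H\"aggstr\"om and
Schramm.

\begin{Theorem}[\cite{Kesten}]\label{decay}
There is $\psi=\psi(p)>0$ such that $C_0$ has diameter at least $\ell$ with
probability at most $e^{-\psi\ell}$, for every $\ell\ge1$.
\end{Theorem}

\begin{Theorem}[FKG inequality, \cite{DaC}]\label{FKG}
Increasing events $A$ and $B$ satisfy $\PP_r(A\cap B)\ge\PP_r(A)\PP_r(B)$.
\end{Theorem}

In particular, a finite set $V$ fails to be $\ell$-good with probability at most
$|V|e^{-\psi\ell}$.

Let $A$ be an increasing event that depends on finitely many vertices. A
$p$-cluster is \emph{pivotal} for $A$ if changing its colour changes $\one_A$.
Given $\eta$, the colours of the $p$-clusters are independent. Applying Russo's
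formula \cite{Russo81} conditionally on $\eta$ and averaging, we get
\begin{equation}\label{russo}
\frac{d}{dr}\PP_r(A)=\EE_r(\text{number of $p$-clusters pivotal for $A$}).
\end{equation}

The next two lemmas are standard. We include their proofs for completeness.

\begin{Lemma}\label{decouple}
Let the events $F_1,\dots,F_m$ depend on the colours in finite sets
$V_1,\dots,V_m$ at mutual distances greater than $2\ell$. Then the law of
$(\one_{F_1},\dots,\one_{F_m})$ is within total variation distance
$2e^{-\psi\ell}\sum_i|V_i|$ of the product of its marginals.
\end{Lemma}

\begin{proof}
Repaint white all $p$-clusters of diameter at least $\ell$. The new colour of $v$
depends only on the edges and labels in $v+\Lambda_\ell$, so the new colourings of
the sets $V_i$ are independent. Repainting changes both the joint law and the
product of the marginals by at most $e^{-\psi\ell}\sum_i|V_i|$.
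\end{proof}

\begin{Lemma}[Finite size criterion]\label{finite}
Suppose that $\liminf_n\PP_r(A_n)=0$. Then the origin lies in an infinite black
cluster with probability $0$, and in an infinite white dual cluster with positive
probability.
\end{Lemma}

\begin{proof}
The first claim is immediate. Write $a_n=\PP_r(A_n)$. On $A_{10n}$, translates of
$A_n$ occur around a point of $n\Z^2\cap\partial\Lambda_{10n}$ and around a point
of $n\Z^2\cap\partial\Lambda_{20n}$. By a union bound and Lemma~\ref{decouple}
with $\ell=n$, there is a constant $b\ge1$ such that
\[
a_{10n}\le b\,(a_n^2+n^2e^{-\psi n}).
\]
Let $\delta=1/(4b)$ and $n_k=10^kn_0$. Choose $n_0$ so that $a_{n_0}\le\delta$ and
$b\,n_k^2e^{-\psi n_k}\le\delta2^{-k-2}$ for all $k\ge0$. By induction,
$a_{n_k}\le\delta2^{-k}$.

Consider a black circuit around the origin whose farthest vertex has norm in
$[10n_k,100n_k)$. Its diameter is at least $10n_k$, so it realises a translate of
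$A_{n_k}$ by one of the $201^2$ points of $n_k\Z^2\cap\Lambda_{100n_k}$. By the
Borel--Cantelli lemma, a.s.\ such circuits exist for only finitely many $k$. Hence
a.s.\ some box is not surrounded by a black circuit, and there is an infinite
white dual cluster. The second claim follows by translation invariance.
\end{proof}

We come to the main tool. Let $D\subset\Z^2$ be finite and let $X,Y\subset D$.
Let $K$ be the set of last vertices of almost black paths in $D$ that start in
$X$; note that $X\subset K$. Let $E$ be the union of the $p$-clusters that meet
$K$. Let $\F$ be the $\sigma$-algebra generated by $E$, the colours on $E$, and
the states of the edges with an endpoint in $E$.

One can find $K$ by looking only at the colours of its own vertices. So, for a
finite set $S$, the event $\{E=S\}$ is determined by the colours on $S$ and the
edges with an endpoint in $S$. On this event all edges leaving $S$ are closed.
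Therefore $K$ is $\F$-measurable, and \emph{given $\F$, the configuration outside
$E$ is a DaC configuration on the subgraph of the square lattice induced by
$\Z^2\setminus E$.}

Call a vertex $v$ a \emph{link} if it is the end of an almost black path in $D$
from $Y$, and either $v\in E$, or $C_v$ is black and contains a nearest neighbour
of a vertex of $E$. In both cases there is a $p$-cluster $C\subset E$ that is
equal or adjacent to $C_v$. Since $C$ meets $K$, we have the following.
\begin{itemize}
\item[(L)] Once $C$ is painted black, $X$ is joined to $Y$ by a black path made of
three stretches. The first and the last lie in $D$, and the middle one lies in
$C\cup C_v$. If $D$ is $\ell$-good, then $C\cup C_v$ has diameter less than
$2\ell$.
\end{itemize}

Now let $(\eta',\xi')$ be an independent copy of $(\eta,\xi)$. We write $\PP'_r$
and $\EE'_r$ for integration over the copy alone, with $E$ held fixed. Call $v$ a
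\emph{contact} if it is the end of a path in $D$ from $Y$ that is almost black in
$\xi'$, and it is the first vertex of this path whose $\eta'$-cluster meets $E$.
Every $\xi'$-black path in $D$ from $Y$ to $E$ contains a contact.

\begin{Lemma}[Resampling]\label{contact}
For every $Q\subset\Z^2$, a.s.,
\[
\PP_r(Q\text{ contains a link}\mid\F)\ \ge\ r\,\PP'_r(Q\text{ contains a contact}).
\]
\end{Lemma}

\begin{proof}
Keep the information in $\F$, and rebuild the configuration outside $E$ as
follows. Use $\eta'$ on the edges with both endpoints outside $E$. The
$\eta'$-clusters that avoid $E$ remain whole, and we let them keep their colours
from $\xi'$. The others fall into pieces when $E$ is removed, and we give each
piece a fresh independent colour, black with probability $r$. The result has the
conditional law of $(\eta,\xi)$ given $\F$.

If $Q$ contains a contact, choose one, $v$, without looking at the fresh colours.
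The path leading to $v$ is still almost black, because the vertices before $v$ lie
in clusters that remained whole. If $v\in E$, then $v$ is a link. Otherwise the
piece containing $v$ has a nearest neighbour in $E$. This piece is black with
probability $r$, and then $v$ is a link.
\end{proof}

\section{Proof of Theorem~\ref{duality}}\label{mainproof}

The theorem follows from two propositions. In both, $0<r<s<1$.

\begin{Proposition}\label{circuits}
On either graph, if $\liminf_n\PP_r(A_n)>0$, then $\liminf_n\PP_s(O_n)>0$.
\end{Proposition}

\begin{Proposition}\label{threshold}
On the square lattice, if $\liminf_n\PP_r(A_n)>0$ and $\liminf_n\PP_r(O_n)>0$,
then $\PP_s(A_n)\to1$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{duality}]
Here $A_n,O_n$ refer to the square lattice and $A_n^*,O_n^*$ to the matching
graph. Lemma~\ref{finite}, applied to each graph, gives
\begin{align*}
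\liminf_n\PP_r(A_n)=0\quad&\Longrightarrow\quad r\le\min(r_c,1-r_c^*),\\
\liminf_n\PP_{1-r}(A^*_n)=0\quad&\Longrightarrow\quad r\ge\max(r_c,1-r_c^*).
\end{align*}
Suppose that $r_c\ne1-r_c^*$, and take $r_1<r_2<r_3<r_4$ strictly between these
two numbers. Then $\liminf_n\PP_{r_1}(A_n)>0$ and
$\liminf_n\PP_{1-r_4}(A_n^*)>0$. By Proposition~\ref{circuits},
\[
\liminf_n\PP_{r_2}(O_n)>0\qquad\text{and}\qquad\liminf_n\PP_{1-r_3}(O_n^*)>0.
\]
The first bound and Proposition~\ref{threshold} give $\PP_{r_3}(A_n)\to1$. The
second says that, under $\PP_{r_3}$, a white $*$-circuit in
$\Lambda_{2n}\setminus\Lambda_n$ surrounds $\Lambda_n$ with probability bounded
away from $0$. Such a circuit rules out $A_n$, so we have a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{circuits}}

Let $k$ be large and $n=40k$. We call an event \emph{likely} if its probability is
at least a positive constant that does not depend on $k$.

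It suffices to show that, for $h=20k$ or $h=50k$, a black crossing of a
$2h\times h$ rectangle in the long direction is likely under $\PP_s$. Indeed, the
usual pasting of a bounded number of translated and rotated crossings, with the
FKG inequality, then makes $O_m$ likely for $60k\le m<60(k+1)$.

\medskip\noindent{\bf Part 1: a path from a short segment.}
Let $I=[-k,k]\times\{0\}$, and let $U$ be the event that a black path in
$[-4n,4n]\times[0,n]$ joins $I$ to the line $y=n$. On $A_n$, one of the four
rotations of $[-2n,2n]\times[n,2n]$ about the origin is crossed in the short
direction. A long side of this rectangle is covered by $80$ copies of $I$. Hence
$\PP_r(U)\ge\PP_r(A_n)/320$, and $U$ is likely.

Stop a path realising $U$ when it first reaches the top, left or right side of
$B=[-10k,10k]\times[0,n]$. If a black path in $B$ from $I$ to the top has
probability at least $\PP_r(U)/3$, then we are done, with $h=20k$. Otherwise, by
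symmetry, the event
\[
W=\{\text{a black path in $B$ joins $I$ to the line $x=10k$}\}
\]
has probability at least $\PP_r(U)/3$. We assume this from now on.

\medskip\noindent{\bf Part 2: a link.}
Take $D=[-5n,5n]\times[0,n]$, $X=I$ and $Y=I+(10k,0)$. Let $\tau$ be the
reflection in the line $x=10k$, so that $\tau Y=Y$. The event $W$ belongs to $\F$.
On $W$, choose in an $\F$-measurable way a black path $\gamma$ that realises it.

The curve $\gamma\cup\tau\gamma$ lies in the strip $0\le y\le n$ and joins two
points of the $x$-axis on opposite sides of $Y$. So every path in this strip from
$Y$ to the line $y=n$ meets $\gamma$ or $\tau\gamma$. With probability $\PP_r(U)$,
the copy $\xi'$ has a black path of this kind inside the $\tau$-symmetric
rectangle $[10k-4n,10k+4n]\times[0,n]\subset D$. The law of $\xi'$ is
$\tau$-invariant. Hence, with probability at least $\PP_r(U)/2$, some $\xi'$-black
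path in $D$ from $Y$ meets $\gamma$. Such a path has a vertex in $K$, so it
contains a contact. Lemma~\ref{contact} gives
\[
\PP_r(\text{there is a link})\ge \frac r2\,\PP_r(W)\,\PP_r(U).
\]
By Theorem~\ref{decay}, it is therefore likely that there is a link and $D$ is
$k$-good.

\medskip\noindent{\bf Part 3: an arch.}
On this event choose a link and a $p$-cluster $C$ as in (L), and raise the
parameter from $r$ to $s$. Given the configuration at $r$, the cluster $C$ is
black at $s$ with probability at least $s-r$. So it is likely under $\PP_s$ that
$X$ is joined to $Y$ by a black path that stays in $D$, apart from one stretch of
diameter less than $2k$.

Define an \emph{arch} to be a black path in $[-6n,6n]\times[0,50k]$ whose ends lie
on the $x$-axis at distance at least $2k$ from each other. We claim that our path
contains an arch. The distance from $X$ to $Y$ is $8k$, so if the path never goes
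below the axis, it is itself an arch. Otherwise, let $z$ be the vertex just before
its first vertex below the axis, and $z'$ the vertex just after its last one. Both
lie on the axis and on the exceptional stretch, so their distance is less than
$2k$. Hence the part from $X$ to $z$ or the part from $z'$ to $Y$ is an arch.

\medskip\noindent{\bf Part 4: a chain of arches.}
Let $I_i=[ik,(i+1)k)\times\{0\}$. By a union bound, there are $i$ and $j\ge i+2$
such that an arch from $I_i$ to $I_j$ is likely under $\PP_s$. By the FKG
inequality, it is likely that the translates of this event by
$(0,0),(k,0),\dots,(100k,0)$ all occur. Two consecutive translates give paths in
the upper half-plane whose ends alternate along the axis, so these paths meet. The
union of all of them contains a black crossing of a $100k\times50k$ rectangle in
the long direction. \qed

\subsection{Proof of Proposition~\ref{threshold}}\label{threshold-proof}

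Choose $c\in(0,1)$ such that $\PP_t(A_n)\ge c$ and $\PP_t(O_n)\ge c$ for all
$t\in[r,s]$ and all large $n$. Fix a positive integer $M$. Then fix $m$ such that
a binomial variable with parameters $m$ and $c$ is less than $M$ with probability
at most $1/(2M)$. Let $n$ be large and set
\[
\ell=\lfloor\sqrt n\rfloor,\qquad D=\Lambda_{3n},\qquad X=\Lambda_n,\qquad
Y=\partial\Lambda_{2n}.
\]
We may assume that $4^m\ell\le n/4$. By Theorem~\ref{decay}, the probability that
$D$ is not $\ell$-good is $o(1/|D|)$. All error terms below are uniform in
$t\in[r,s]$ and in $E$.

A \emph{cell} is a box $z+\Lambda_\ell$ with $z\in\ell\Z^2$. Let $N$ be the number
of cells that contain a link, and $N'$ the number that contain a contact.

\medskip\noindent{\bf Part 1: many contacts.}
We show that, for large $n$ and every possible value of $E$,
\begin{equation}\label{many}
\EE'_t(N')\ge c^2M/500.
\end{equation}
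In this part $E$ is fixed, and all events refer to the copy $(\eta',\xi')$.

Let $Z$ be the set of points of $\ell\Z^2\cap\Lambda_{2n}$ within distance $2\ell$
of $E$. For $z\in Z$ and $1\le j\le m$, let $O_{z,j}$ be the translate of
$O_{4^j\ell}$ by $z$, and let $J_z$ be the number of $j$ for which $O_{z,j}$
occurs. The $m$ annuli around $z$ lie in $D$, at mutual distances greater than
$2\ell$. So Lemma~\ref{decouple} gives, for large $n$,
\begin{equation}\label{Jz}
\PP'_t(J_z<M)\le1/M.
\end{equation}

Let $R_z$ be the event that some almost black path in $D$ from $Y$ to
$z+\Lambda_\ell$ has all its vertices, except possibly the last, at distance
greater than $\ell$ from $E$. This event is increasing. If $A_n$ occurs, then
$R_z$ occurs for some $z\in Z$: follow a black path in $\Lambda_{2n}$ from $Y$ to
$X\subset E$ until it first comes within distance $\ell$ of $E$.

\smallskip\noindent
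\emph{Claim. If $D$ is $\ell$-good and both $R_z$ and $O_{z,j}$ occur, then the
$j$-th annulus around $z$ contains a contact.}

\smallskip
Take a black circuit realising $O_{z,j}$. It surrounds $z+\Lambda_{4\ell}$ and has
diameter at most $n$. Consider the set $E$, and the union of $Y$ with a path
realising $R_z$. Each of these two sets is connected, comes within distance
$2\ell$ of $z$ and has diameter at least $2n$. Hence both meet the circuit. So we
can go from $Y$ along an initial part of the path, possibly empty, to the circuit,
and then along the circuit to $E$. This black path in $D$ contains a contact. The
vertices before the circuit are at distance greater than $\ell$ from $E$, so their
$\eta'$-clusters avoid $E$. The contact therefore lies on the circuit, which
proves the claim.

\smallskip
Suppose that $D$ is $\ell$-good. No cell meets two of the annuli around $z$, so
the claim gives $N'\ge J_z$ on $R_z$. With $j=1$, it also shows that on
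$R_z\cap O_{z,1}$ some cell with centre within $9\ell$ of $z$ contains a contact.
A given cell arises in this way from at most $19^2<400$ points $z$. Thus
\[
\one_{A_n}\le\frac{N'}{M}+\sum_{z\in Z}\one_{R_z\cap\{J_z<M\}}
\qquad\text{and}\qquad
\sum_{z\in Z}\one_{R_z\cap O_{z,1}}\le400\,N'.
\]
Now take expectations. The event $\{J_z<M\}$ is decreasing and $O_{z,1}$ is
increasing, so the FKG inequality and \eqref{Jz} give
\[
c\le\frac{\EE'_t(N')}{M}+\frac1M\sum_{z\in Z}\PP'_t(R_z)+o(1)
\qquad\text{and}\qquad
c\sum_{z\in Z}\PP'_t(R_z)\le400\,\EE'_t(N')+o(1).
\]
Eliminating the sum, we find $c\le401\,\EE'_t(N')/(cM)+o(1)$, and \eqref{many}
follows.

\medskip\noindent{\bf Part 2: many pivotal clusters.}
Summing Lemma~\ref{contact} over the cells and using \eqref{many}, we obtain
\[
\EE_t(N\mid\F)\ge rc^2M/500 .
\]
If $A_n$ fails, then by (L) the $p$-cluster $C$ associated with any link is
pivotal for $A_n$. If moreover $D$ is $\ell$-good, then all links associated with
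$C$ are within distance $2\ell$ of any fixed vertex of $C$, so they meet at most
$49$ cells. In that case there are at least $N/49$ pivotal $p$-clusters.

We have $N=O(|D|)$. Also $A_n\in\F$, because $A_n$ occurs exactly when $K$
contains a black vertex of $Y$. With $\kappa=rc^2/(49\cdot500)$, formula
\eqref{russo} therefore gives, for $t\in[r,s]$,
\[
\frac{d}{dt}\PP_t(A_n)\ \ge\ \frac1{49}\,\EE_t\bigl(N\one_{A_n^c}\bigr)-o(1)
\ \ge\ \kappa M\bigl(1-\PP_s(A_n)\bigr)-o(1).
\]
Integrating over $[r,s]$, we conclude that
\[
\limsup_{n\to\infty}\bigl(1-\PP_s(A_n)\bigr)\le\frac1{\kappa M(s-r)}.
\]
Since $M$ is arbitrary and $\kappa$ does not depend on $M$, this proves
Proposition~\ref{threshold}, and with it Theorem~\ref{duality}. \qed

\end{document}
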